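\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\gquot}{/\!\!/}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Chow}{\operatorname{Chow}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}

\begin{document}
\title{Complete quotients of pointed rational normal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the invariant open subsets of the variety of $n$-pointed rational normal curves and their degenerations in $\PP^d$ that admit a complete good quotient, in any characteristic. Each quotient is a point or a compactification of $M_{0,n}$, and each receives a morphism from $\Mb_{0,n}$. This extends the theorem of Giansiracusa, Jensen and Moon from GIT quotients to all complete quotients. In characteristic zero we show that the quotients have rational singularities, determine the morphisms between them, and identify which of Smyth's modular compactifications occur.
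\end{abstract}

\maketitle

\section{Introduction}

To build a compact moduli space as a quotient, one must choose an open subset of a parameter space. Geometric invariant theory (GIT) makes this choice by means of a line bundle. Giansiracusa, Jensen and Moon \cite{GJM} applied it to pointed rational normal curves and obtained a large family of birational contractions of $\Mb_{0,n}$, now called Veronese quotients \cite{GJMS}. They also showed that this family misses some of Smyth's modular compactifications \cite{Smy}.

In this paper we remove the line bundle from their theorem. We find every open subset of their parameter space that has a complete quotient, and we prove that all of these quotients are dominated by $\Mb_{0,n}$. For curves of degree $n-2$ the linearizations of \cite{GJM} give $2^{O(n^2)}$ quotients, while the number of complete quotients is doubly exponential in $n$.

\subsection{The setup}

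Fix an algebraically closed field $\kk$ and integers $d\ge1$ and $n\ge3$. Let $\Chow(1,d,\PP^d)$ be the closure of the set of rational normal curves in the space of Chow forms, and let
\[
U_{d,n}=\{(X,p_1,\ldots,p_n)\in\Chow(1,d,\PP^d)\times(\PP^d)^n \mid p_1,\ldots,p_n\in X\},
\]
with its reduced structure. The group $\SL(d+1)$ acts on it through $G=\PGL(d+1)$.

A vector $L=(\gamma,c_1,\ldots,c_n)$ of positive rational numbers defines an ample linearization. We write $c_I=\sum_{i\in I}c_i$ and $c=c_{[n]}$, and we scale $L$ so that
\begin{equation}\label{eq:scale}
(d-1)\gamma+c=d+1.
\end{equation}
Let $\Delta^\circ$ be the region where $\gamma<1$ and all $c_i<1$. The main theorem of \cite{GJM} says that for $\kk=\mathbb C$ and $L\in\Delta^\circ$, the quotient $U_{d,n}\gquot_L\SL(d+1)$ compactifies $M_{0,n}$ and receives a birational morphism from $\Mb_{0,n}$.

We call a good quotient \emph{complete} if it is a proper algebraic space over $\kk$. Every projective GIT quotient is an example.

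\begin{theorem}\label{thm:main}
Let $W\subset U_{d,n}$ be any nonempty invariant open subset with a complete good quotient $Q$. Then:
\begin{enumerate}
\item $Q$ is a variety, and it is either a point or a compactification of $M_{0,n}$.
\item There is a surjective morphism $\phi:\Mb_{0,n}\to Q$ whose reduced fibers are products of spaces $\Mb_{0,m}$. If $Q$ is not a point, then $\phi$ is birational and preserves $M_{0,n}$.
\item If $\kk$ has characteristic zero, then $R\phi_*\OO_{\Mb_{0,n}}=\OO_Q$. In particular $Q$ is normal and Cohen--Macaulay, with rational singularities.
\end{enumerate}
\end{theorem}

Part (3) includes the normality of the Veronese quotients, which was left open in \cite[Remark 6.2]{GJM}. We deduce it from a theorem of Polishchuk and Rains \cite{PR}.

As in \cite{GJM}, we pass to the Kontsevich space $\Mb_{0,n}(\PP^d,d)$. The argument there rests on the numerical criterion and a comparison of Picard numbers. Ours rests on the fact that closed orbits have reductive stabilizers. It also produces a morphism from $\Mb_{0,n}$ for every other parameter space that the Kontsevich space dominates (Corollary \ref{cor:other}).

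\subsection{Degree assignments}\label{ssec:assign}

The open sets in Theorem \ref{thm:main} can be listed explicitly.

\begin{definition}
A \textbf{degree assignment} $S$ attaches a nonempty set $S(I)\subset\{0,\ldots,d\}$ to each nonempty proper subset $I\subset[n]$, in such a way that:
\begin{enumerate}
\item[(A1)] $S(I^c)=d-S(I)$;
\item[(A2)] $0\in S(\{i\})$ for all $i$;
\item[(A3)] $e_1+e_2+e_3\le d$ whenever $[n]=I_1\sqcup I_2\sqcup I_3$ with nonempty parts and $e_j\in S(I_j)$.
\end{enumerate}
We also set $S(\emptyset)=\{0\}$ and $S([n])=\{d\}$.
\end{definition}

If $(X,p_1,\ldots,p_n)\in U_{d,n}$ and $X$ spans $\PP^d$, then $X$ is a reduced tree of rational normal curves. To \emph{cut} it, choose a point $z\in X$ and divide the branches at $z$ and the marked points at $z$ into two groups. This divides the pointed curve into two pieces, one of which may be just the point $z$. The cut has \emph{type} $(I,e)$ if one piece has degree $e$ and carries exactly the marked points in $I$. Let $W_S$ be the set of pointed curves that span $\PP^d$ and have $e\in S(I)$ for every cut of type $(I,e)$.

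\begin{theorem}\label{thm:class}
The rule $S\mapsto W_S$ is a bijection from degree assignments to nonempty invariant open subsets of $U_{d,n}$ with a complete good quotient. The quotient $Q_S$ of $W_S$ is geometric if and only if $S$ is single-valued. It compactifies $M_{0,n}$ if $\sum_i\max S(\{i\})<d$, and it is a point otherwise.
\end{theorem}

By restriction, a single-valued assignment is the same as a superadditive integer function on the nonempty subsets of $[n-1]$ that vanishes on singletons and takes the value $d$ on $[n-1]$.

\subsection{Chambers, walls, and flips}

The classification gives the semistable locus of every $L$, on walls of any codimension and outside $\Delta^\circ$. Put
\[
h_I(e)=e(c_I-1)-(1-\gamma)\binom e2,
\]
and let $S_L(I)$ be the set of $e\in\{0,\ldots,d\}$ at which $h_I$ is largest.

\begin{theorem}\label{thm:git}
In any characteristic, $L$ has a semistable point if and only if $c_i\le\min\{1,c/2\}$ for all $i$. In that case $S_L$ is a degree assignment and the semistable locus is $W_{S_L}$.
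\end{theorem}

For $L\in\Delta^\circ$ we have $S_L(\{i\})=\{0\}$, so the main theorem of \cite{GJM} holds over every algebraically closed field.

The wall-crossing picture also extends beyond GIT. In characteristic zero:
\begin{itemize}
\item \emph{we decide when there is a morphism $Q_S\to Q_{S'}$ under $\Mb_{0,n}$} (Theorem \ref{thm:maps});
\item \emph{we decide when a wall-crossing map is regular, as asked in} \cite[\S6.5]{GJM}, \emph{and we connect all complete geometric quotients by wall crossings} (Theorem \ref{thm:walls}).
\end{itemize}

\subsection{Modular compactifications}

It is natural to hope that the larger class contains all of Smyth's spaces. This is false, and we find exactly which ones it contains.

\begin{theorem}\label{thm:smyth}
Assume that $\kk$ has characteristic zero.
\begin{enumerate}
\item The complete geometric quotients of open subsets of $U_{d,n}$, with their families of curves, are exactly the modular compactifications of $M_{0,n}$ whose universal curve has a relatively ample line bundle of degree $d$.
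\item Every modular compactification by nodal curves with smooth marked points arises for $d=n-2$. No smaller $d$ gives $\Mb_{0,n}$ with its universal curve.
\item Some modular compactification of $M_{0,7}$ is not isomorphic, as a compactification, to $Q_S$ for any $d$ and $S$.
\end{enumerate}
\end{theorem}

Part (2) covers all of Hassett's spaces \cite{Has}, the non-GIT example of \cite[\S7.5]{GJM}, and the smooth non-projective example of \cite{MSAX}. We do not give a criterion for $Q_S$ to be projective, and we do not address normality in positive characteristic.

\subsection{Previous constructions}

For $d=1$ we have $U_{1,n}=(\PP^1)^n$. Its complete geometric quotients were classified by Bia\l ynicki-Birula and Sommese \cite{BBS}, and Kapranov \cite{Kap} mapped $\Mb_{0,n}$ to its GIT quotients. The GIT quotients for $d=2$ appear in \cite{GS}, and those with $\gamma=0$ in \cite{Gia}.

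For general $L\in\Delta^\circ$, the assignment $S_L$ is the weight function $\sigma$ of \cite[\S3]{GJM}. That paper proves its superadditivity and finds the semistable curves at a general point of a wall. Its comparison with the Kontsevich space extends a theorem of Hu and Keel \cite{HK} for $d=1$.

Similar classifications are known for Gorenstein curves of genus one \cite{BDP} and for compactified universal Jacobians \cite{FPV}. Superadditive set functions occur in the latter setting in work of Pagani and Tommasi \cite{PT}.

\subsection{Outline}
\begin{itemize}
\item[\S2:] We recall good quotients and stable maps, and exclude the curves with non-reductive stabilizer.
\item[\S3:] We construct the quotient attached to a degree assignment.
\item[\S4:] We construct $\phi$ and prove Theorem \ref{thm:class}.
\item[\S5:] We prove Theorem \ref{thm:git}.
\item[\S6:] We study the quotients locally and finish the proof of Theorem \ref{thm:main}.
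\item[\S7:] We describe the maps between the quotients.
\item[\S8:] We prove Theorem \ref{thm:smyth} and give examples.
\end{itemize}

\section{Preliminaries}

\subsection{Good quotients}\label{ssec:good}

Let $W$ be a $G$-variety. A \emph{good quotient} is an invariant affine morphism $q:W\to Q$ to an algebraic space with $\OO_Q=(q_*\OO_W)^G$. We use the following standard facts \cite{MFK,Alp13,Alp14}.

The map $q$ is a surjective categorical quotient. It sends closed invariant subsets to closed subsets, and so does its product with the identity of any variety. Each fiber has exactly one closed orbit, which lies in the closure of every orbit of that fiber. This orbit is affine, so its stabilizer is reductive \cite{Ric}. A good moduli space of the stack $[W/G]$ is a good quotient of $W$.

Finally, let $r:W'\to W$ be projective and equivariant, and let $A$ be a relatively ample linearized line bundle. Then $\Proj_Q\bigoplus_m(q_*r_*A^m)^G$ is projective over $Q$, and it is a good quotient of the open set of \emph{relatively semistable} points of $W'$.

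Descent statements like the next one appear in \cite[\S2]{BDP}.

\begin{lemma}\label{lem:descent}
Let $r:W'\to W$ be a proper surjective morphism of $G$-varieties. Suppose that $[W'/G]$ has a proper good moduli space and that the stabilizer group scheme of every point of $W$ is a torus. Then $[W/G]$ has a proper good moduli space.
\end{lemma}

\begin{proof}
By \cite[Theorem 5.4]{AHLH}, a stack of finite type over $\kk$ with affine diagonal has a separated good moduli space if and only if its closed points have linearly reductive stabilizers and it is $\Theta$-reductive and S-complete. The last two conditions concern the stacks
\[
\mathcal T=[\Spec R[t]/\Gm]\quad\text{and}\quad\mathcal T=[\Spec(R[s,t]/(st-\varpi))/\Gm],
\]
where $R$ is a discrete valuation ring with uniformizer $\varpi$. They say that a morphism defined on the complement $\mathcal T^*$ of the closed point extends to $\mathcal T$. It suffices to find the extension after enlarging $R$ \cite[Proposition 3.17 and \S3.5]{AHLH}.

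Take $\mathcal T^*\to[W/G]$. The open point of $\mathcal T$ is the spectrum of the fraction field of $R$, so it lifts to $[W'/G]$ after enlarging $R$. Since $r$ is proper and $\mathcal T^*$ is the quotient of a regular one-dimensional scheme, the lift extends to $\mathcal T^*$. By hypothesis it then extends to $\mathcal T$, and we compose with $r$. So $[W/G]$ has a separated good moduli space. It is proper because the good moduli space of $[W'/G]$ surjects onto it.
\end{proof}

\subsection{Stable maps}\label{ssec:maps}

Let $\Kb=\Mb_{0,n}(\PP^d,d)$ be the coarse moduli space of stable maps, a normal projective variety \cite{FP,AO}. Stabilizing the domain and taking the image cycle give morphisms
\[
\pi:\Kb\to\Mb_{0,n},\qquad\rho:\Kb\to U_{d,n}.
\]
The first is invariant, and the second is equivariant and surjective. Let $U\subset U_{d,n}$ be the open set of curves that span $\PP^d$, and let $K=\rho^{-1}(U)$.

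On a nodal curve of genus zero, a nef line bundle of degree $d$ is globally generated, with $h^0=d+1$ and $h^1=0$. So a map $f\in K$ is given by a complete linear series. It embeds each component of positive degree as a rational normal curve. It contracts each maximal connected subcurve of degree zero to a point, at which the branches of the image $X$ meet like coordinate axes. In particular $f$ has no automorphisms and $Rf_*\OO=\OO_X$.

Line bundles on these curves are rigid and are determined by their degrees. Hence $[K/G]$ is the stack of nodal pointed genus zero curves with nonnegative degrees on the components, adding up to $d$, such that every component of degree zero has at least three special points. It is \'etale over the stack of prestable curves, so $K$ is smooth.

Let $x=(X,p_1,\ldots,p_n)\in U$. A point of $X$ is \emph{special} if it is singular or marked. For $z\in X$, let $m_z$ be the number of branches at $z$ plus the number of $i$ with $p_i=z$. The maps over $x$ are obtained by inserting a stable curve of degree zero at each $z$ with $m_z\ge3$. Thus, with the reduced structure,
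\begin{equation}\label{eq:fiber}
\rho^{-1}(x)=\prod_{m_z\ge3}\Mb_{0,m_z}.
\end{equation}
A genus zero curve retracts onto each of its components $E$. We write $P(E)$ for the partition of $[n]$ that records which marked points have the same image in $E$.

Let $H$ be the open subscheme of the Hilbert scheme that parameterizes reduced connected curves of degree $d$ and arithmetic genus zero spanning $\PP^d$. Let $H_j$ be the $j$-fold fiber power of the universal curve over $H$. The following is used over $\mathbb C$ in \cite[\S5.1]{GJM}.

\begin{lemma}\label{lem:hilb}
The Hilbert--Chow morphism identifies $(H_n)_{\mathrm{red}}$ with $U$.
\end{lemma}

\begin{proof}
Since $Rf_*\OO=\OO_X$ for each $f\in K$, the images form a flat family. So $\rho$ factors through a morphism $K\to H_n$, which is surjective by the description above. Hence $(H_n)_{\mathrm{red}}\to U$ is proper and bijective, and it remains to show that it is unramified.

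A nonzero tangent vector to $H$ at $X$ is a section of the torsion-free sheaf $\mathcal Hom(\mathcal I_X,\OO_X)$. It is therefore nonzero at a general point $z$ of some component. To first order it moves $X$ off a general codimension two linear space through $z$, so it changes the Chow form to first order.
\end{proof}

\subsection{Non-reductive stabilizers}

Let $K^+\subset K$ be the open set of maps whose domain has no unmarked tail, that is, no node cutting off a subcurve without marked points. A map in $K$ lies outside $K^+$ exactly when some component of its image has only one special point. So $K^+=\rho^{-1}(U^+)$ for an open set $U^+\subset U$. Equivalently, $U^+$ is defined by the condition that every $P(E)$ has at least two parts.

\begin{lemma}\label{lem:reductive}
Let $r:\Kb\to Y$ be either the identity or $\rho$. If an invariant open set $W\subset Y$ has a good quotient, then $r^{-1}(W)\subset K^+$.
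\end{lemma}

\begin{proof}
The set $r(\Kb\smallsetminus K^+)$ is closed and invariant. If it meets $W$, then it contains an orbit that is closed in $W$. So it suffices to show that $r(f)$ has non-reductive stabilizer whenever $f\notin K^+$.

Suppose that the image of $f$ spans a proper linear subspace. The stabilizer lies in the parabolic subgroup preserving this subspace. It contains the unipotent radical of that subgroup, which fixes the subspace pointwise. So it is not reductive.

Otherwise $f\in K$, and the image has $m\ge1$ components with only one special point. The translations of these components fixing their special points form a group $\mathbb G_a^m$. It acts on the pointed domain and on the pointed image, preserving degrees, so it embeds in $G$ and fixes $r(f)$. The stabilizer permutes these components, so $\mathbb G_a^m$ is a normal subgroup of it.
\end{proof}

\section{Degrees of components}

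\subsection{Orbits of stable maps}

Let $I$ be a nonempty proper subset of $[n]$. We write $D_I\subset\Mb_{0,n}$ for the usual boundary divisor, and we set $D_I=\Mb_{0,n}$ if $I$ or $I^c$ is a singleton. For $0\le e\le d$, let $D_{I,e}\subset K^+$ be the set of maps with a node that cuts off a subcurve of degree $e$ carrying exactly the marked points in $I$. By convention $D_{\{i\},0}=D_{\{i\}^c,d}=K^+$.

Apart from these conventional cases, $D_{I,e}$ is a smooth divisor whose general point has two components. In all cases it is irreducible and dominates $D_I$. For $2\le|I|\le n-2$ we have
\begin{equation}\label{eq:pullback}
\pi^*D_I=\sum_eD_{I,e}\quad\text{on }K^+,
\end{equation}
because the smoothing parameter of a node pulls back to the product of the smoothing parameters of the nodes above it. The set $F_{I,e}=\rho(D_{I,e})$ is closed in $U^+$. By \eqref{eq:fiber}, it consists of the curves in $U^+$ with a cut of type $(I,e)$.

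For $f\in K^+$ and $I$ with $\pi(f)\in D_I$, put $T_f(I)=\{e\mid f\in D_{I,e}\}$.

\begin{lemma}\label{lem:orbits}
Fix $C\in\Mb_{0,n}$. The orbits in $K^+\cap\pi^{-1}(C)$ correspond bijectively, via $f\mapsto T_f$, to the families of nonempty sets $T(I)\subset\{0,\ldots,d\}$, indexed by the $I$ with $C\in D_I$, that satisfy (A1), (A2), and
\[
d-\sum_{I\in P(E)}\max T(I)\ge0
\]
for each component $E$ of $C$. The left side is the degree of the map on $E$.
\end{lemma}

\begin{proof}
The domain of $f$ is obtained from $C$ by inserting chains at nodes and at marked points. An inserted component has two special points, so it has positive degree. The degrees along the chain belonging to $I$ are the successive differences of the elements of $T_f(I)$. The part of the domain attached to $E$ in the direction of $I\in P(E)$ has degree $\max T_f(I)$. Conversely, these rules build a curve with degrees from any family $T$ as in the statement.
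\end{proof}

\subsection{Superadditivity}

Fix a degree assignment $S$ and write $\tau(I)=\max S(I)$. For a partition $P$ of $[n]$ into at least three parts, put
\[
\deg_SP=d-\sum_{I\in P}\tau(I).
\]

\begin{lemma}\label{lem:super}
Let $P$ be a partition with at least three parts.
\begin{enumerate}
\item If $J\ne[n]$ is a union of at least two parts, then $\min S(J)\ge\sum_{I\in P,\,I\subset J}\tau(I)$. Hence merging parts does not increase the degree, and $\deg_SP\ge0$.
\item If $\deg_SP=0$ and both $J$ and $J^c$ are unions of at least two parts, then $S(J)$ has the single element $\sum_{I\in P,\,I\subset J}\tau(I)$.
\item If $P$ has at least four parts, then $\deg_SP=0$ if and only if every coarsening of $P$ with four parts has degree zero.
\end{enumerate}
\end{lemma}

\begin{proof}
For a union of two parts, (1) is (A3) combined with (A1). The general case follows by induction. For (2), apply (1) to both $J$ and $J^c$.

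One direction of (3) follows from (1). For the other we use induction, starting at four parts. Suppose that $P$ has at least five parts, among them $I_1,I_2,I_3$. By (2), applied to the four-part coarsening that keeps these three, we have $\tau(I_1\cup I_2)=\tau(I_1)+\tau(I_2)$. So merging $I_1$ and $I_2$ does not change the degree, and the merged partition has degree zero by induction.
\end{proof}

\subsection{The quotient attached to an assignment}

Define
\[
K_S=K^+\smallsetminus\bigcup_I\bigcup_{e\notin S(I)}D_{I,e}.
\]
By Lemmas \ref{lem:orbits} and \ref{lem:super}(1), the orbits of $K_S$ over $C$ correspond to all choices of nonempty subsets $T(I)\subset S(I)$ satisfying (A1) and (A2). Let $f_S(C)$ be a map in the orbit with $T(I)=S(I)$ for all $I$.

\begin{proposition}\label{prop:KS}
The morphism $[K_S/G]\to\Mb_{0,n}$ is a good moduli space. The closed orbit over $C$ is that of $f_S(C)$.
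\end{proposition}

\begin{proof}
Let $\mathcal Y$ be the stack over $\Mb_{0,n}$ that parameterizes the following data.
\begin{itemize}
\item For one $I$ from each complementary pair with $2\le|I|\le n-2$: line bundles with sections $(N_{I,e},s_{I,e})$ for $e\in S(I)$, and an isomorphism $\bigotimes_eN_{I,e}\cong\OO(D_I)$ taking $\prod_es_{I,e}$ to the canonical section.
\item For each $i$ and each nonzero $e\in S(\{i\})$: a line bundle with a section $s_{i,e}$.
\end{itemize}
Over an affine open set $\Spec A$ on which $D_I$ has equation $t_I$, this stack is the quotient of
\[
\Spec A[s_{I,e},s_{i,e}]\big/\big(\textstyle\prod_es_{I,e}-t_I\big)_I
\]
by the torus that scales the variables and preserves the products $\prod_es_{I,e}$. The ring of invariants is $A$, so $\mathcal Y\to\Mb_{0,n}$ is a good moduli space. The stack $\mathcal Y$ is smooth because the boundary of $\Mb_{0,n}$ has normal crossings.

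By \eqref{eq:pullback}, the divisors $D_{I,e}$ define a morphism $[K_S/G]\to\mathcal Y$. We claim that it is an isomorphism. A point of $\mathcal Y$ over $C$ is determined by which sections vanish, so the morphism is bijective on isomorphism classes.

The automorphism group of a point of $[K_S/G]$ has one factor $\Gm$ for each inserted component. A chain of length $m$ inserted at a node has $m+1$ nodes. Its group $\Gm^m$ scales their smoothing parameters by
\[
(a_1,\ a_2/a_1,\ \ldots,\ a_m/a_{m-1},\ 1/a_m).
\]
This identifies it with the torus preserving their product. For a chain inserted at a marked point the last entry is absent, and we get the full torus. So the morphism is an isomorphism on automorphism group schemes.

On both sides, the first-order deformations are those of the components of $C$ with their special points, together with one line for each node of the domain. So the morphism is also \'etale, which proves the claim. The closed point of $\mathcal Y$ over $C$ is the one where as many sections as possible vanish, and this is $f_S(C)$.
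\end{proof}

\begin{lemma}\label{lem:saturated}
Let $f\in K_S$ and suppose that $\rho(f)\in F_{I,e}$. Then either $f\in D_{I,e}$ or $S(I)=\{e\}$. Consequently $K_S=\rho^{-1}(W_S)$, and $W_S$ is open.
\end{lemma}

\begin{proof}
Choose $f'\in D_{I,e}$ with $\rho(f')=\rho(f)$. The domains of $f$ and $f'$ differ only in their contracted subcurves. So $f\in D_{I,e}$, unless the node of type $(I,e)$ of $f'$ joins two contracted components, lying over a point $z$.

In that case let $(I_j,e_j)$, for $1\le j\le m_z$, be the types of the branches and marked points at $z$. Then $f\in D_{I_j,e_j}$, so $e_j\in S(I_j)$. Also $\sum e_j=d$. By Lemma \ref{lem:super}(1), the partition $\{I_j\}$ has degree zero and $e_j=\tau(I_j)$. Both $I$ and $I^c$ are unions of at least two of its parts, so $S(I)=\{e\}$ by Lemma \ref{lem:super}(2).

In both cases $e\in S(I)$, so $\rho(f)\in W_S$. Finally, $W_S$ is the complement in $U^+$ of the closed sets $F_{I,e}$ with $e\notin S(I)$. So it is open, and its preimage lies in $K_S$.
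\end{proof}

\begin{corollary}\label{cor:exists}
The stack $[W_S/G]$ has a proper good moduli space $Q_S$.
\end{corollary}

\begin{proof}
We apply Lemma \ref{lem:descent} to $K_S\to W_S$, so we must check the stabilizers. Let $x\in W_S$. Every leaf component of $X$ has a smooth marked point, so an automorphism of $x$ preserves every component and every special point. The reduced stabilizer is thus $\Gm^m$, where $m$ counts the components with exactly two special points.

By Lemma \ref{lem:hilb}, the Lie algebra of the stabilizer embeds in the space of vector fields on $X$ that vanish at the marked points. A vector field on a union of at least two coordinate axes vanishes at the origin. So this space has dimension $m$, and the stabilizer is reduced.
\end{proof}

\section{From Deligne--Mumford to complete quotients}

\subsection{The morphism}

\begin{proposition}\label{prop:morphism}
Let $r:\Kb\to Y$ be either the identity or $\rho$. Let $W\subset Y$ be a nonempty invariant open set with a complete good quotient $q:W\to Q$, and put $\widetilde W=r^{-1}(W)$. Then $\pi(\widetilde W)=\Mb_{0,n}$, and there is a surjective morphism $\phi:\Mb_{0,n}\to Q$ with $\phi\circ\pi=q\circ r$ on $\widetilde W$.
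\end{proposition}

\begin{proof}
The map $(\pi,r):\widetilde W\to\Mb_{0,n}\times W$ is proper, so its image is closed and invariant. Hence the image $Z$ of $\widetilde W$ in $\Mb_{0,n}\times Q$ is closed. It is irreducible, and we give it the reduced structure.

The projection $Z\to\Mb_{0,n}$ is proper because $Q$ is. By Lemma \ref{lem:reductive} we have $\widetilde W\subset K^+$. By Lemma \ref{lem:orbits}, only finitely many orbits of $K^+$ lie over each stable curve. So $Z\to\Mb_{0,n}$ is finite.

The maps in $K$ with smooth domain form a principal $G$-bundle over $M_{0,n}$. So $q\circ r$ descends to a dense open subset of $M_{0,n}$, and $Z$ is the closure of the graph of the descended map. Thus $Z\to\Mb_{0,n}$ is finite and birational. It is an isomorphism because $\Mb_{0,n}$ is normal, and $\phi$ is the second projection.
\end{proof}

\subsection{The classification}

Write $X_S(C)=\rho(f_S(C))$. Its components are the components $E$ of $C$ with $\deg_SP(E)>0$, together with the chains prescribed by the sets $S(I)$ for $C\in D_I$.

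\begin{proposition}\label{prop:converse}
Let $W\subset U_{d,n}$ be a nonempty invariant open set with a complete good quotient $q:W\to Q$. Then
\[
S(I)=\{e\mid F_{I,e}\cap W\ne\emptyset\}
\]
is a degree assignment and $W=W_S$. The closed orbit in $q^{-1}(\phi(C))$ is that of $X_S(C)$.
\end{proposition}

\begin{proof}
Let $\widetilde W=\rho^{-1}(W)\subset K^+$. Conditions (A1) and (A2) are clear. Each $S(I)$ is nonempty because $\widetilde W$ surjects onto $\Mb_{0,n}$. The key point is the following.

\smallskip
$(*)$ \emph{If $C\in D_I$, then the closed orbit in $q^{-1}(\phi(C))$ lies in $F_{I,e}$ for every $e\in S(I)$.}
\smallskip

Indeed, $D_{I,e}\cap\widetilde W$ is a nonempty open subset of the irreducible set $D_{I,e}$, so its image is dense in $D_I$. The closed set $q(F_{I,e}\cap W)$ therefore contains $\phi(D_I)$. So the fiber over $\phi(C)$ meets the closed invariant set $F_{I,e}\cap W$, which must then contain its closed orbit.

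We now prove (A3). Given $[n]=I_1\sqcup I_2\sqcup I_3$ and $e_j\in S(I_j)$, choose $C\in D_{I_1}\cap D_{I_2}\cap D_{I_3}$. By $(*)$, one curve $x\in W$ has cuts of all three types $(I_j,e_j)$. If a component $E$ lies in the piece marked by $I_j$, then $I_j^c$ lies in a single part of $P(E)$. Two of the sets $I_j^c$ overlap and cover $[n]$. So if $E$ lay in two of the pieces, then $P(E)$ would have only one part, contradicting $x\in U^+$. The three pieces thus have no common components, and $e_1+e_2+e_3\le d$.

By construction $W\subset W_S$, so $\widetilde W\subset K_S$. Fix $C$ and choose $f\in\widetilde W$ over $C$. Since $\widetilde W\to W$ is proper, the closure of $Gf$ in $\widetilde W$ maps onto the closure of $G\rho(f)$ in $W$. So we may choose $f$ such that $\rho(f)$ has closed orbit in $W$.

Let $C\in D_I$ and $e\in S(I)$. Then $\rho(f)\in F_{I,e}$ by $(*)$. By Lemma \ref{lem:saturated}, either $e\in T_f(I)$ or $S(I)=\{e\}$. As $T_f(I)$ is a nonempty subset of $S(I)$, we get $T_f(I)=S(I)$. Hence $f$ lies in the orbit of $f_S(C)$, which proves the last assertion.

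By Proposition \ref{prop:KS}, every orbit of $K_S$ over $C$ has $f_S(C)$ in its closure. Since $\widetilde W$ is open and invariant, it contains all these orbits. Therefore $\widetilde W=K_S$ and $W=W_S$.
\end{proof}

The set $W_S$ meets $F_{I,e}$ exactly when $e\in S(I)$, so $S$ is determined by $W_S$. From now on we write $\phi_S:\Mb_{0,n}\to Q_S$ for the morphism of Proposition \ref{prop:morphism}.

\begin{corollary}\label{cor:fibers}
We have $\phi_S(C)=\phi_S(C')$ if and only if $X_S(C)$ and $X_S(C')$ are projectively equivalent. The reduced fiber of $\phi_S$ through $C$ is the product \eqref{eq:fiber} for $x=X_S(C)$, embedded in $\Mb_{0,n}$ by $\pi$.
\end{corollary}

\begin{proof}
The first claim follows from the description of the closed orbits. It shows that the fiber is $\pi(\rho^{-1}(x))$. On $\rho^{-1}(x)$ the map $\pi$ glues varying stable curves to fixed ones, so it is a closed embedding.
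\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The bijection follows from Corollary \ref{cor:exists} and Proposition \ref{prop:converse}.

If $S$ is single-valued, then $K_S$ has one orbit over each $C$. So every orbit in $W_S$ is closed, and the quotient is geometric. If $|S(I)|\ge2$, then $X_S(C)$ has positive-dimensional stabilizer for $C\in D_I$. A general point has trivial stabilizer, so the quotient is not geometric.

Let $\delta=d-\sum_i\tau(\{i\})\ge0$. This is the degree of $f_S(C)$ on $C$ when $C$ is smooth. If $\delta=0$, then $X_S(C)$ does not depend on $C\in M_{0,n}$, so $Q_S$ is a point.

Suppose that $\delta>0$. Then $C$ is smooth if and only if some component $E$ of $X_S(C)$ has $|P(E)|=n$. So $M_{0,n}$ is a union of fibers of $\phi_S$, and its image $Q'$ is open. The maps in $K_S\cap\pi^{-1}(M_{0,n})$ contract no component. By Lemma \ref{lem:hilb}, the universal curve over $q^{-1}(Q')$ is therefore a family of stable maps, and it gives an inverse to $\rho$ there. Thus $M_{0,n}$ and $Q'$ are good quotients of the same variety, and $\phi_S$ identifies them.
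\end{proof}

\section{GIT linearizations}

\subsection{The numerical criterion}

Write $\PP^d$ as the space of lines in $V$. The Chow form of $X$ is a polynomial of bidegree $(d,d)$ in two linear forms on $V$. Let $\lambda$ be a one-parameter subgroup of $\operatorname{GL}(V)$ with weights $r_0,\ldots,r_d$. Let $w(X)$ and $w(p_i)$ be the smallest weights occurring in the Chow form and in a vector representing $p_i$. The number $w(X)$ is additive in the cycle, and it equals the weight of $\lim_{t\to0}\lambda(t)X$. By the Hilbert--Mumford criterion and \eqref{eq:scale}, a point $x$ is semistable if and only if
\[
\mu(x,\lambda)=\gamma\,w(X)+\sum_ic_i\,w(p_i)-(1+\gamma)\sum_jr_j\le0
\]
for all $\lambda$; compare \cite[\S2.2]{GJM}.

In the next proof we allow zero entries in $L$, and semistability then refers to this inequality. It is still an open condition. We also use Kempf's theorem \cite{Kem} in the following form: an unstable point fixed by a torus is destabilized by some $\lambda$ commuting with that torus.

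\subsection{Existence of a semistable point}

\begin{lemma}\label{lem:nonempty}
If $\gamma\ge0$ and $0\le c_i\le\min\{1,c/2\}$ for all $i$, then a general point of $U_{d,n}$ is semistable.
\end{lemma}

\begin{proof}
Since $U_{d,n}$ is irreducible, it suffices to find one semistable point. Since $\mu$ is linear in $L$, the set of $L$ for which there is one is convex.

For $d=1$ the terms in $\gamma$ cancel and $c=2$. Distinct points are semistable, because at most one of them has the larger weight.

Let $d\ge2$, and first suppose that $\gamma\le1$, so that $c\ge2$. We argue by induction on $d$. By convexity we may take $L$ to be a vertex of the polytope cut out of $[0,1]^{n+1}$ by \eqref{eq:scale}. At most one coordinate of $L$ is not an integer, so some $c_i$, say $c_1$, equals $1$. Then $(\gamma,\gamma,c_2,\ldots,c_n)$ lies in the polytope for $d-1$. Choose a smooth semistable curve $x'=(X',p_1',p_2,\ldots,p_n)$ for this linearization, in a hyperplane $\PP(V')$. Pick $p_1\notin\PP(V')$, and let $X$ be the union of $X'$ and the line $\overline{p_1p_1'}$.

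The point $x=(X,p_1,\ldots,p_n)$ is fixed by the torus that scales $p_1$ and acts trivially on $V'$. So we need only test those $\lambda$ that preserve $V'$ and $p_1$. If $r_0$ is the weight on $p_1$, then $w(X)=w(X')+r_0+w(p_1')$. Substituting gives $\mu(x,\lambda)=\mu(x',\lambda|_{V'})\le0$.

Now suppose that $\gamma>1$. Then $L$ is a convex combination of $(1,2c_1/c,\ldots,2c_n/c)$ and $(\frac{d+1}{d-1},0,\ldots,0)$. We have treated the first. For the second, take the standard rational normal curve $X$. Its torus acts on $V$ with distinct weights, so we need only test diagonal $\lambda$. Under the diagonal torus, $X$ degenerates both to the chain of $d$ coordinate lines and to $d$ times the line joining the two ends of this chain. Hence
\[
w(X)\le2\sum r_j-r_0-r_d\quad\text{and}\quad w(X)\le d(r_0+r_d).
\]
These give $(d+1)w(X)\le2d\sum r_j$, which is the required inequality.
\end{proof}

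\subsection{The semistable locus}\label{ssec:ss}

Let $e<d$ and $1\le b\le d-e$. A general point $x\in F_{I,e}$ has $X=X'\cup X''$. Here $X'$ has degree $e$ and carries the points in $I$, and it is a point if $e=0$. The curve $X''$ is a rational normal curve of degree $d-e$ that carries the other marked points, away from $X'$.

Choose a basis $v_0,\ldots,v_{d-e},v_1',\ldots,v_e'$ such that $X'$ spans $\langle v_0,v_1',\ldots,v_e'\rangle$ and $X''$ is parameterized by $\sum_ju^jv_j$. Let $\lambda$ have weight $b$ on each $v_j'$ and weight $\max\{b-j,0\}$ on $v_j$. The limit of $X$ is the union of $X'$ and the curves parameterized by
\[
\sum_{j\le b}u^jv_j\quad\text{and}\quad\sum_{j\ge b}u^{j-b}v_j.
\]
These three cycles have weights $2eb$, $b^2$ and $0$. The limit of $x$ has a cut of type $(I,e+b)$. The points in $I$ have weight $b$ and the others have weight $0$. Therefore
\begin{equation}\label{eq:index}
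\mu(x,\lambda)=\gamma(2eb+b^2)+bc_I-(1+\gamma)\Big((e+1)b+\binom b2\Big)=h_I(e+b)-h_I(e).
\end{equation}
Note also that, by \eqref{eq:scale}, the difference $h_{I^c}(d-e)-h_I(e)$ does not depend on $e$.

\begin{proof}[Proof of Theorem \ref{thm:git}]
Suppose that the semistable locus is nonempty. It has a projective good quotient, so it equals $W_S$ for some $S$. Let $e\in S(I)$. A general point of $F_{I,e}$ is semistable, so \eqref{eq:index} gives $h_I(e')\le h_I(e)$ for all $e'>e$. If equality holds, then the limit under $\lambda$ is semistable too, so $e'\in S(I)$. Applying this to $I^c$ gives the same conclusions for $e'<e$. Since $S(I)$ is nonempty, it equals $S_L(I)$.

By (A2) we have $h_{\{i\}}(1)\le0$ and $h_{\{i\}}(d)\le0$. These inequalities say that $c_i\le1$ and $c_i\le c/2$. The converse is Lemma \ref{lem:nonempty}.
\end{proof}

\subsection{Other parameter spaces}

\begin{corollary}\label{cor:other}
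Let $r:\Mb_{0,n}(\PP^d,d)\to Y$ be an equivariant surjection onto a $G$-variety. Every complete good quotient $Q$ of a nonempty invariant open set $W\subset Y$ receives a surjective morphism from $\Mb_{0,n}$.
\end{corollary}

\begin{proof}
Take $L\in\Delta^\circ$. By Theorem \ref{thm:git} and Proposition \ref{prop:converse}, smooth curves with distinct marked points are stable. Let $A_0$ be an ample linearized line bundle on $\Kb$. For large divisible $m$, the bundle $A=A_0\otimes\rho^*L^m$ has stable points \cite[Proposition 2.18]{MFK}. So a power of $A$ has a nonzero invariant section, and the relatively semistable locus of $A$ in $r^{-1}(W)$ is nonempty. Its good quotient $Q'$ is projective over $Q$ and dominates it. Proposition \ref{prop:morphism} gives a surjection $\Mb_{0,n}\to Q'$.
\end{proof}

This applies, for instance, to the image of $U_{d,n}$ in $(\PP^d)^n$, which is the space studied in \cite{Gia}.

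\section{Local geometry of the quotients}

\subsection{Affine charts}

\begin{proposition}\label{prop:scheme}
The algebraic space $Q_S$ is a variety.
\end{proposition}

\begin{proof}
It is integral and proper, so we must find an affine neighborhood of each closed point $y$. Let $x$ lie in the closed orbit over $y$. For a component $E$ of $x$, the retraction onto $E$ gives a configuration $z_E\in(\PP^1)^n$.

Choose positive weights such that each part of $P(E)$ has total weight $2/|P(E)|$. The case $d=1$ of our results gives a morphism $\psi_E$ from $\Mb_{0,n}$ to the corresponding projective quotient of $(\PP^1)^n$. By Corollary \ref{cor:fibers}, its fiber over $z_E$ is as follows.
\begin{itemize}
\item If $|P(E)|\ge3$, it consists of the stable curves having a component with configuration $z_E$.
\item If $P(E)=\{I,I^c\}$, it is $D_I$.
\end{itemize}
Let $\psi:\Mb_{0,n}\to B$ be the product of the $\psi_E$, and let $v=(z_E)_E\in B$. Then $\psi$ maps $\phi_S^{-1}(y)$ to $v$.

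Conversely, suppose that $\psi(C')=v$. Then $X_S(C')$ contains a copy of each component of $x$, with the same configuration and the same degree. These degrees add up to $d$, so there are no other components. They can be glued in only finitely many ways, so $\phi_S(\psi^{-1}(v))$ is finite.

Let $Z$ be the image of $\Mb_{0,n}$ in $Q_S\times B$. The only point of $Z$ over $y$ is $(y,v)$, so $Z\to Q_S$ is finite over a neighborhood of $y$. It is bijective there, because $\phi_S$ has connected fibers. The map $Z\to B$ is separated and is quasi-finite near $(y,v)$. So $Z$ is a scheme near that point \cite[II.6.16]{Knu}. A small affine neighborhood of $(y,v)$ is then finite and surjective over an open neighborhood of $y$. The latter is affine by Chevalley's theorem \cite[III.4.1]{Knu}.
\end{proof}

\subsection{Singularities}

Assume now that $\kk$ has characteristic zero. Let $\Mb_{0,m}[\psi]$ be the Boggi--Kontsevich space. It parameterizes reduced connected genus zero curves with $m$ distinct smooth marked points, at least one on each component, and no infinitesimal automorphisms. Polishchuk and Rains \cite{PR} prove that $\Mb_{0,m}[\psi]$ is normal and Cohen--Macaulay, and that $\Mb_{0,m}\to\Mb_{0,m}[\psi]$ is a rational resolution.

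\begin{lemma}\label{lem:rational}
We have $H_n=U$ and $R\rho_*\OO_K=\OO_U$.
\end{lemma}

\begin{proof}
Consider the stack of unpointed reduced connected curves of genus zero. The spaces $\Mb_{0,m}[\psi]$ are smooth over it. Their images cover it, since we can put three smooth marked points on each component. The scheme $H$ is also smooth over it, because $H^1(\OO_X(1))=0$ and line bundles on curves are unobstructed. So $H$ is normal with rational singularities.

Let $K_j$ be the analogue of $K$ with $j$ marked points, and let $\rho_j:K_j\to H_j$ be the natural map. Then $\rho_0$ is a resolution, so $R\rho_{0*}\OO=\OO$. Since $K_{j+1}$ is the universal curve over $K_j$, the map $\rho_{j+1}$ factors as
\[
K_{j+1}\longrightarrow K_j\times_{H_j}H_{j+1}\longrightarrow H_{j+1}.
\]
The first arrow is a map of flat families over $K_j$, given on each fiber by a map $f$ with $Rf_*\OO=\OO_X$. The second is a flat base change of $\rho_j$. By induction $R\rho_{n*}\OO=\OO_{H_n}$. In particular $H_n$ is reduced, and we apply Lemma \ref{lem:hilb}.
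\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:class} we have $Q=Q_S$ for some $S$. Parts (1) and (2) follow from that theorem and its proof, together with Corollary \ref{cor:fibers} and Proposition \ref{prop:scheme}.

In characteristic zero, taking invariants is exact. Both $\pi:K_S\to\Mb_{0,n}$ and $q:W_S\to Q$ are good quotients, so Lemma \ref{lem:rational} gives
\[
R\phi_*\OO_{\Mb_{0,n}}=\big(R(\phi\pi)_*\OO_{K_S}\big)^G=\big(Rq_*R\rho_*\OO_{K_S}\big)^G=\OO_Q.
\]
If $Q$ is not a point, then $\phi$ is a resolution. So $Q$ is normal with rational singularities, and hence Cohen--Macaulay.
\end{proof}

\section{Maps between the quotients}

In this section and the next, $\kk$ has characteristic zero.

\subsection{Regular maps}

A partition $P$ of $[n]$ into four parts gives an F-curve in $\Mb_{0,n}$. It is traced out by varying the cross-ratio on a component $E$ with $P(E)=P$. By Corollary \ref{cor:fibers}, $\phi_S$ contracts it if and only if $\deg_SP=0$.

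\begin{theorem}\label{thm:maps}
Let $S$ and $S'$ be degree assignments, possibly for different $d$. Then $\phi_{S'}$ factors through $\phi_S$ if and only if $\deg_SP=0$ implies $\deg_{S'}P=0$ for every partition $P$ into four parts.
\end{theorem}

\begin{proof}
Necessity follows from the remark on F-curves. Assume that the condition holds. By Corollary \ref{cor:fibers}, a fiber of $\phi_S$ is the closure of a family of curves of one topological type, in which only components $E$ with $\deg_SP(E)=0$ vary. A component that varies has at least four special points, so $\deg_{S'}P(E)=0$ by Lemma \ref{lem:super}(3). Hence $\phi_{S'}$ is constant on the fiber.

The image of $\Mb_{0,n}$ in $Q_S\times Q_{S'}$ therefore maps bijectively to $Q_S$. Since $Q_S$ is normal, this image is the graph of a morphism.
\end{proof}

\subsection{Wall crossings}

Call two single-valued assignments $\sigma^-$ and $\sigma^+$ \emph{adjacent} if they agree except at one pair $I,I^c$, where $\sigma^-(I)=e$ and $\sigma^+(I)=e+1$. Their union $S^0$ is a degree assignment, since no partition into three parts contains both $I$ and $I^c$. The inclusions $W_{\sigma^\pm}\subset W_{S^0}$ give morphisms
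\[
Q^-\longrightarrow Q^0\longleftarrow Q^+.
\]
The wall crossings inside $\Delta^\circ$ are of this form.

\begin{theorem}\label{thm:walls}
\begin{enumerate}
\item The map $Q^-\dashrightarrow Q^+$ is regular if and only if there is no partition $I=I_1\sqcup I_2\sqcup I_3$ into nonempty sets with $\sum_j\sigma^-(I_j)=e$. For its inverse, the same holds with $I^c$ and $d-1-e$ in place of $I$ and $e$.
\item If $0<e<d-1$ and neither map is regular, then the diagram is a flip in the sense of \cite{Tha}.
\item Any two single-valued assignments with the same $d$ and $n$ are joined by a chain of adjacent ones.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The partitions whose degree increases from $\sigma^-$ to $\sigma^+$ are those having $I^c$ as a part. For $P=\{I^c,I_1,I_2,I_3\}$ we have $\deg_{\sigma^-}P=e-\sum_j\sigma^-(I_j)$. Now apply Theorem \ref{thm:maps}. The second statement is symmetric.

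(2) A boundary divisor $D_J$ is contracted exactly when one component of its general curve has degree zero and at least four special points. For $J\ne I,I^c$, the two degrees are the same for $\sigma^-$, $\sigma^+$ and $S^0$. For $J=I$, they are positive for all three. So the three morphisms from $\Mb_{0,n}$ contract the same divisors. Hence $Q^\pm\to Q^0$ are small, and by hypothesis neither is an isomorphism.

Choose $L$ with $\gamma=1$ and $c_I>1$, so that $h_I(e+1)>h_I(e)$. The relatively semistable loci of $L$ and $L^{-1}$ in $W_{S^0}$ are nonempty, because $W_{S^0}\to Q^0$ is a principal bundle over $M_{0,n}$. Their quotients are projective over $Q^0$. By Theorem \ref{thm:class}, these loci come from assignments contained in $S^0$.

The degeneration of \S\ref{ssec:ss} for $(I,e)$ with $b=1$ has its limit in $W_{S^0}$. By \eqref{eq:index}, it destabilizes a general point of $F_{I,e}$ for $L$. So the locus for $L$ is $W_{\sigma^+}$. In the same way, using $(I^c,d-e-1)$, the locus for $L^{-1}$ is $W_{\sigma^-}$. A power of $L$ thus descends to a line bundle that is relatively ample on $Q^+$ and relatively anti-ample on $Q^-$.

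(3) View $\sigma$ as a superadditive function on subsets of $[n-1]$, as in \S\ref{ssec:assign}. If $I\subsetneq[n-1]$ is minimal with $\sigma(I)>0$, then lowering $\sigma(I)$ by one preserves superadditivity. Repeating this step, we reach the function that vanishes on all proper subsets of $[n-1]$.
\end{proof}

The last function allows only smooth curves on which $p_n$ differs from the other marked points and the others do not all coincide. Its quotient is $\PP^{n-3}$. So every complete geometric quotient is obtained from $\PP^{n-3}$ by wall crossings.

\section{Examples}

\subsection{Smyth's spaces}

Let $\mathcal U_{0,n}$ be the stack of reduced connected genus zero curves with $n$ arbitrary marked points. A \emph{modular compactification} of $M_{0,n}$ is a nonempty proper open substack of $\mathcal U_{0,n}$. An \emph{extremal assignment} $\mathcal Z$ selects a proper subset of the vertices of each stable $n$-marked tree. It is required that, under any specialization, a vertex is selected if and only if all the vertices replacing it are.

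Smyth \cite[Theorems 1.9 and 1.21]{Smy} shows that contracting the selected components of stable curves gives a modular compactification $\Mb_{0,n}(\mathcal Z)$. He also shows that it is an algebraic space and that every modular compactification arises in this way.

\begin{proof}[Proof of Theorem \ref{thm:smyth}(1) and (2)]
By Lemma \ref{lem:rational}, $[U/G]$ is the stack of curves in $\mathcal U_{0,n}$ equipped with an ample class of degree $d$. It is \'etale over $\mathcal U_{0,n}$.

Let $\sigma$ be single-valued, and let $\mathcal Z$ select the components $E$ with $\deg_\sigma P(E)=0$. These degrees are nonnegative, add up to $d$, and are additive under specialization. So $\mathcal Z$ is an extremal assignment. The curves in $W_\sigma$ are the $X_\sigma(C)$. They are exactly the curves of $\Mb_{0,n}(\mathcal Z)$, they have no automorphisms, and their polarizations are determined by $\sigma$. So the \'etale map $Q_\sigma=[W_\sigma/G]\to\Mb_{0,n}(\mathcal Z)$ is bijective, and hence an isomorphism.

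Conversely, a relatively ample line bundle of degree $d$ on the universal curve gives a section of $[U/G]\to\mathcal U_{0,n}$ over $\Mb_{0,n}(\mathcal Z)$. A section of an \'etale map is an open immersion. So $\Mb_{0,n}(\mathcal Z)$ is the geometric quotient of an open subset of $U$. This proves (1).

Suppose that the curves are nodal and the marked points are smooth. Every component has at least three special points, so $\omega(\sum p_i)$ is an ample line bundle of degree $n-2$. On the other hand, some stable curves have $n-2$ components. This proves (2).
\end{proof}

\subsection{Quotients not from GIT}

Let $n\ge7$, $d=n-2$ and $m=\lfloor(n-1)/2\rfloor$. Choose any family $\mathcal F$ of $m$-element subsets of $[n]$. Call $I$ \emph{small} if $|I|<m$ or $I\in\mathcal F$, and put
\[
\sigma(I)=\begin{cases}0&\text{if $I$ is small},\\ n-2&\text{if $I^c$ is small},\\ |I|-1&\text{otherwise.}\end{cases}
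\]
If one of three parts has small complement, then the other two are small. Otherwise the three values add up to at most $n-3$. So $\sigma$ is a degree assignment. For $|I|=m$, the divisor $D_I$ is contracted exactly when $I\in\mathcal F$. We obtain $2^{\binom nm}$ distinct compactifications, which belong to the family defined by simplicial complexes in \cite{AG}.

In contrast, $S_L$ is determined by the position of $L$ relative to at most $2^n(d+1)^2$ hyperplanes in an $n$-dimensional space. So there are only $2^{O(n^2)}$ assignments $S_L$ for $d=n-2$.

Set-valued assignments give spaces outside Smyth's class. Take $n=6$ and $d=2$. Let $S(I)=\{0\}$ for $|I|\le2$. For each of the ten pairs $I,I^c$ with $|I|=3$, let $S(I)$ be any nonempty subset of $\{0,1,2\}$. One ruling of $D_I\cong\PP^1\times\PP^1$ is contracted exactly when $0\in S(I)$, and the other exactly when $2\in S(I)$. This gives $4^{10}$ different contractions of $\Mb_{0,6}$. Those that send some $D_I$ to a point are not modular, because an extremal assignment cannot select both vertices of a tree with two vertices.

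\subsection{A modular compactification that is not a quotient}

\begin{proof}[Proof of Theorem \ref{thm:smyth}(3)]
Consider the following partitions of $[7]$:
\begin{align*}
P_1&=14|25|36|7,&P_2&=15|26|34|7,&P_3&=16|24|35|7,\\
P_1'&=14|26|35|7,&P_2'&=15|24|36|7,&P_3'&=16|25|34|7.
\end{align*}
Let $\mathcal Z$ select a vertex if its partition is some $P_j$, or is obtained from some $P_j$ by merging two parts. We check that $\mathcal Z$ is extremal. It suffices to consider specializations that create one edge.

If a selected vertex splits in two, then it is some $P_j$, and both new vertices are selected. Conversely, two adjacent selected vertices have complementary parts. All parts of selected vertices have at most four elements, so these two parts are a set $\{a,b,7\}$ and its complement. The pair $ab$ occurs in only one $P_j$. Both vertices therefore come from this $P_j$, and they merge to it. Finally, every tree has a vertex with at least two marked points, and such a vertex is not selected.

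The morphism $\Mb_{0,7}\to\Mb_{0,7}(\mathcal Z)$ contracts the F-curves of the $P_j$ but not those of the $P_j'$. The two rows above contain the same parts with the same multiplicities, so
\[
\sum_j\deg_SP_j=\sum_j\deg_SP_j'
\]
for every $d$ and $S$. All six terms are nonnegative. Hence any $\phi_S$ that contracts the first three F-curves also contracts the other three.
\end{proof}

\end{document}
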